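\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{redrule}{Rule}

\title{A Simple Kernel for Diamond-Free Editing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In the diamond-free editing problem, at most $k$ edges may be added to or
  deleted from a graph so that no induced diamond remains. Cao, Rai, Sandeep,
  and Ye proved that this problem has a kernel of $O(k^8)$ vertices. We give a
  short, self-contained proof of their theorem. Besides the usual sunflower
  rule, our kernel has a single reduction rule, which samples common neighbors
  twice and deletes a vertex that was not sampled. The same sampling yields the
  size bound, so the maximal cliques of the input need to be neither classified
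  nor counted.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An edge modification problem asks whether a graph can be brought into a
prescribed class by changing at most $k$ adjacencies. A \emph{kernel} for such a
problem is a polynomial-time algorithm that turns an instance $(G,k)$ into an
equivalent instance $(G',k')$ with $k'\le k$ and with $|V(G')|$ bounded by a
function of $k$. The kernel is \emph{polynomial} if this function is.

The most basic target classes are defined by one forbidden induced subgraph $H$.
Editing to such a class is fixed-parameter tractable~\cite{Cai}, and it is
NP-complete once $H$ has at least three vertices~\cite{ASS}. Kernels are harder
to come by, because an edit that destroys one copy of $H$ may create others. For
many graphs $H$, there is no polynomial kernel unless
$\mathrm{NP}\subseteq\mathrm{coNP/poly}$~\cite{KW,CaiCai}. This paper concerns
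the \emph{diamond}, the graph obtained from $K_4$ by removing an edge.
\begin{quote}
  Diamond-free editing: Given a graph $G$ and an integer $k\ge0$, is there a set
  of at most $k$ edge additions and deletions after which $G$ has no induced
  diamond?
\end{quote}

For the version allowing only deletions, Fellows et al.~\cite{FGKNU} gave a
kernel of $O(k^4)$ vertices, which Sandeep and Sivadasan~\cite{SS} improved to
$O(k^3)$. The first polynomial kernel for editing, with $O(k^8)$ vertices, is due
to Cao, Rai, Sandeep, and Ye~\cite{CRSY}. After two sunflower rules, they sort
the maximal cliques into three kinds and the vertices into five parts. They then
use three vertex deletion rules, each with its own safeness proof, and a separate
count for each kind of clique. Smaller kernels have since been obtained with more
machinery. Tian and Xiao~\cite{TX} reach $O(k^6)$ vertices by adding a charging
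argument and further restrictions to the clique analysis of~\cite{CRSY}. Tian,
Pan, and Xiao~\cite{TPX}, who allow the parameter to grow, reach
$O(k^{5/2}\sqrt{\log k})$ vertices by encoding a verification procedure as a
graph. Our aim is a simple proof of the original theorem, and we do not improve
these bounds.

We work with pairs of vertices in place of maximal cliques. Once the sunflower
rule is exhausted, we give each pair $uv$ a \emph{sample} $M(uv)$, consisting of
$u$, $v$, and $O(k)$ of their common neighbors. Sampling again, for the pairs
$uw$ and $vw$ with $w$ in the sample, gives a set $B(uv)$ of $O(k^2)$ vertices.
The samples also define a set $S$, the \emph{core}, and the proof has three steps.
\begin{enumerate}[(1)]
\item A suitably chosen solution adds edges only within $S$. Otherwise, a clique
  of the edited graph could be split in two at no extra cost.
\item Consequently, a vertex that lies in no $B(uv)$ with $u,v\in S$ can be
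  deleted.
\item The sets $B(e)$, for the at most $k$ pairs $e$ of any solution, cover $S$.
  Thus $|S|=O(k^3)$, and $O(|S|^2k^2)$ vertices remain.
\end{enumerate}

\begin{theorem}[\cite{CRSY}]\label{thm:main}
  Diamond-free editing admits a kernel with $O(k^8)$ vertices.
\end{theorem}

The plan of confining the additions to $O(k^3)$ vertices and then marking two
levels of common neighbors is due to Cao et al.~\cite{CRSY}. So are
Rule~\ref{rul:sunflower}, Propositions~\ref{pro:replace} and~\ref{pro:few} (the
latter with a better constant), and the large-clique argument in
Lemma~\ref{lem:sample}; we prove all of these here. Splitting a clique along a
sparse cut is a standard device in cluster editing (see, e.g., the cut arguments
in~\cite{CaoChen}). Tian and Xiao~\cite{TX} apply a related exchange to a
solution with the fewest additions, in order to sharpen the restriction on added
edges that they take from~\cite{CRSY}.

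The simplification has two sources. First, the samples and the core are defined
so that one marking rule does the work of all three deletion rules
of~\cite{CRSY}, and so that step~(3) only requires looking at one diamond.
Second, a single cut replaces the case analysis by which~\cite{CRSY} locates the
added edges.

\medskip
\noindent\emph{Outline of the Paper.}
Section~\ref{sec:common} gives the sunflower rule, defines the samples and the
core, and proves step~(1). Section~\ref{sec:kernel} proves steps~(2) and~(3) and
deduces Theorem~\ref{thm:main}.

\section{Common neighbors}
\label{sec:common}

Graphs are finite, simple, and undirected. A \emph{pair} $uv$ is a set of two
distinct vertices, adjacent or not. We write $N(v)$ and $N[v]$ for the open and
closed neighborhoods of $v$, and $C(uv)=N(u)\cap N(v)$. These symbols always
refer to the graph $G$, and so does adjacency unless another graph is named.
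Diamonds are always induced. The \emph{cross edge} of a diamond joins its two
vertices of degree three, and the other two vertices are its \emph{tips}.

For a set $F$ of pairs, $G\triangle F$ is the graph obtained by reversing the
adjacency of every pair in $F$. The non-edges in $F$ are \emph{added}, and the
edges in $F$ are \emph{deleted}. We call $F$ a \emph{solution} to $(G,k)$ if
$|F|\le k$ and $G\triangle F$ is diamond-free. A solution is \emph{frugal} if,
among all solutions, it has the fewest additions and, subject to that, the fewest
deletions.

Every diamond-free graph has the following property, since two neighbors and a
non-neighbor in the clique would give a diamond.
\begin{quote}
  A vertex outside a clique is adjacent to at most one or to all of its
  vertices.\hfill($*$)
\end{quote}
In particular, the next proposition applies whenever $U$ is a maximal clique.

\begin{proposition}\label{pro:replace}
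  Let $H$ be a diamond-free graph in which every vertex outside
  $U\subseteq V(H)$ has at most one neighbor in $U$. Then $H$ stays diamond-free
  when $H[U]$ is replaced by any diamond-free graph on $U$.
\end{proposition}
\begin{proof}
  A diamond of the new graph must have at least two vertices in $U$ and at least
  one outside. An end of its cross edge is adjacent to the other three vertices,
  so both ends are in $U$. But then a tip lies outside $U$ and has two neighbors
  in $U$.
\end{proof}

We say that a pair $yz\subseteq C(uv)$ \emph{conflicts} with $uv$ if exactly one
of $uv$ and $yz$ is an edge, that is, if $\{u,v,y,z\}$ induces a diamond.

\begin{proposition}\label{pro:vote}
  Let $F$ be a solution to $(G,k)$. If $C(uv)$ contains $k+1$ disjoint edges
  (respectively, non-edges) of $G$, then $uv$ is an edge (respectively, a
  non-edge) of $G\triangle F$.
\end{proposition}
\begin{proof}
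  As $yz$ ranges over these $k+1$ pairs, the sets $\{yz,uy,uz,vy,vz\}$ are
  disjoint, so one of them avoids $F$. For this pair, $uyvz$ is a cycle of the
  diamond-free graph $G\triangle F$. Hence $uv$ is an edge of $G\triangle F$ if
  and only if the unedited pair $yz$ is.
\end{proof}

\begin{redrule}\label{rul:sunflower}
  If $k+1$ disjoint pairs in $C(uv)$ conflict with $uv$, then reverse the
  adjacency of $uv$ and decrease $k$ by one. If $k$ becomes negative, return a
  trivial no-instance.
\end{redrule}

The rule is safe because, by Proposition~\ref{pro:vote}, every solution contains
$uv$. It can be tested by computing a maximum matching in $G[C(uv)]$ or in its
complement. An instance to which it does not apply is \emph{reduced}. Note that
deleting a vertex keeps an instance reduced.

\begin{proposition}\label{pro:few}
  If $uv$ belongs to a solution to a reduced instance $(G,k)$, then
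  $|C(uv)|\le 4k+1$.
\end{proposition}
\begin{proof}
  Otherwise $C(uv)$ contains $2k+1$ disjoint pairs. At most $k$ of them conflict
  with $uv$, so $k+1$ of them have the same adjacency as $uv$. By
  Proposition~\ref{pro:vote}, no solution edits $uv$.
\end{proof}

We now define the samples of a reduced instance. For each pair $uv$, choose a
maximal family of disjoint pairs in $C(uv)$ that conflict with $uv$. It covers at
most $2k$ vertices; let $R(uv)$ be the rest of $C(uv)$. The \emph{sample} $M(uv)$
consists of $u$, $v$, the covered vertices, and any $4k+2$ vertices of $R(uv)$
(all of them if there are fewer). Thus $|M(uv)|\le m$, where $m=6k+4$. By the
maximality of the family, $R(uv)$ is a clique whenever $uv$ is an edge.

The \emph{core} $S$ is the set of vertices $v$ that lie in some diamond of $G$
whose cross edge $ab$ satisfies $v\in M(ab)$. In particular, both ends of every
cross edge are in $S$.

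Since we are going to delete a vertex $x$, the next two lemmas concern solutions
to $(G-x,k)$. The samples and the core are still those of $G$.

\begin{lemma}\label{lem:sample}
  Let $(G,k)$ be reduced, let $F$ be a solution to $(G-x,k)$, and let
  $G^*=(G-x)\triangle F$.
  \begin{enumerate}[(i)]
  \item If $uv\in F$, then $C(uv)\subseteq M(uv)$.
  \item Let $abz$ be a triangle of $G$. If some vertex $y\notin N[z]$ is adjacent
    to both $a$ and $b$ in $G^*$, then $z\in M(ab)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) By Proposition~\ref{pro:few}, applied to $(G-x,k)$, we have
  $|C(uv)|\le 4k+2$. So all of $C(uv)$ is sampled.

  (ii) Suppose that $z\notin M(ab)$. Then $K=R(ab)\cup\{a,b\}$ is a clique that
  contains $z$ and has at least $4k+5$ vertices; note that $y\notin K$. Each pair
  in $K\setminus\{x\}$ has at least $4k+2$ common neighbors in $G-x$, so by
  Proposition~\ref{pro:few}, $K\setminus\{x\}$ is also a clique of $G^*$.
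  By~($*$), $y$ is adjacent to all of it in $G^*$. Hence $y$ has at least
  $(4k+4)-k\ge 2k+2$ neighbors in $K$ already in $G$. They provide $k+1$ disjoint
  edges in $C(yz)$, and Rule~\ref{rul:sunflower} applies to the non-edge $yz$, a
  contradiction.
\end{proof}

\begin{lemma}\label{lem:added}
  Let $(G,k)$ be reduced, and let $F$ be a frugal solution to $(G-x,k)$. Then
  both ends of every edge added by $F$ are in $S$.
\end{lemma}
\begin{proof}
  Let $uv$ be an added edge; by symmetry, it suffices to show that $v\in S$. Let
  $U$ be a maximal clique of $G^*=(G-x)\triangle F$ containing $u$ and $v$, and
  let $K$ be a maximal clique of $G[U]$ containing $v$. Then $u\in U\setminus K$,
  and every vertex of $U\setminus K$ has a non-neighbor in $K$.

  Suppose that every vertex of $U\setminus K$ has at most one neighbor in $K$.
  Remove from $G^*$ all edges between $K$ and $U\setminus K$. The result is
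  diamond-free by Proposition~\ref{pro:replace}. For each vertex of
  $U\setminus K$, we save at least one addition and pay at most one deletion.
  This gives a solution with fewer additions than $F$, a contradiction.

  Thus some $y\in U\setminus K$ has two neighbors and a non-neighbor in $K$, and
  any three such vertices form a diamond of $G$ with $y$. If $y$ is adjacent to
  $v$, take $v$ as one of the two neighbors. Then $v$ is an end of the cross
  edge, so $v\in S$. Otherwise, take $v$ as the non-neighbor, and let $ab$ be the
  cross edge. Since $y,a,b\in U$, the vertex $y$ is adjacent to $a$ and $b$ in
  $G^*$. Lemma~\ref{lem:sample}(ii) gives $v\in M(ab)$, so again $v\in S$.
\end{proof}

\section{The kernel}
\label{sec:kernel}

Let $(G,k)$ be reduced. For each pair $uv$, define
\[
  B(uv)=M(uv)\cup\bigcup_{w\in M(uv)\setminus\{u,v\}}\bigl(M(uw)\cup M(vw)\bigr),
\]
so that $|B(uv)|\le 2m^2$. A vertex is \emph{marked} if it belongs to $B(uv)$ for
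some pair $uv\subseteq S$.

\begin{redrule}\label{rul:unmarked}
  If some vertex $x$ is not marked, delete $x$.
\end{redrule}

\begin{lemma}\label{lem:safe}
  Rule~\ref{rul:unmarked} is safe: the instances $(G,k)$ and $(G-x,k)$ are
  equivalent.
\end{lemma}
\begin{proof}
  Any solution to $(G,k)$ restricts to a solution to $(G-x,k)$. Conversely, let
  $F$ be a frugal solution to $(G-x,k)$, and let $G^*=(G-x)\triangle F$. By
  Lemma~\ref{lem:added}, the ends of all added edges are in $S$. We make three
  claims.

  \smallskip
  (a) \emph{No edge is added within $N(x)$.}
  For such an edge $ab$, we would have $a,b\in S$ and, by
  Lemma~\ref{lem:sample}(i), $x\in M(ab)$. So $x$ would be marked.

  \smallskip
  (b) \emph{If $ab$ is an edge of $G[N(x)]$, then no $y\notin N[x]$ is adjacent
  to both $a$ and $b$ in $G^*$.}
  Suppose that there is such a vertex $y$. Then $x\in M(ab)$ by
  Lemma~\ref{lem:sample}(ii). If both $ya$ and $yb$ are added, then $a,b\in S$.
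  If neither is added, then $ab$ is the cross edge of the diamond $\{a,b,x,y\}$
  of $G$, and again $a,b\in S$. If only one is added, say $ya$, then $y,a\in S$
  and $b\in C(ya)\subseteq M(ya)$ by Lemma~\ref{lem:sample}(i), whence
  $M(ab)\subseteq B(ya)$. In every case $x$ is marked, a contradiction.

  \smallskip
  (c) \emph{Each component $K$ of $G[N(x)]$ is a clique, and none of its edges is
  deleted.}
  An induced path $abc$ in $K$ would make $xb$ a cross edge of $G$; then
  $x,b\in S$, and $x$ would be marked. So $K$ is a clique. By (a) and (b), every
  vertex of $G^*$ outside $K$ has at most one neighbor in $K$ in $G^*$. By
  Proposition~\ref{pro:replace}, undoing all deletions within $K$ leaves a
  solution. As $F$ is frugal, there are no such deletions.

  \smallskip
  Since $G^*$ is diamond-free, a diamond of $G\triangle F$ would have to contain
  $x$, whose neighborhood there is still $N(x)$. By (a) and (c), $N(x)$ induces
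  the same disjoint union of cliques in $G\triangle F$ as in $G$. Hence $x$ is
  not an end of the cross edge, and by (b) it is not a tip. Therefore $F$ is a
  solution to $(G,k)$.
\end{proof}

It remains to bound the core, for which we use the sets $B(uv)$ a second time.

\begin{lemma}\label{lem:core}
  If $(G,k)$ is a reduced yes-instance, then $|S|\le 2km^2$.
\end{lemma}
\begin{proof}
  Let $F$ be a solution. We show that $S\subseteq\bigcup_{e\in F}B(e)$. Given
  $v\in S$, take a diamond containing $v$ whose cross edge $ab$ satisfies
  $v\in M(ab)$. Some pair $e$ of its vertices is in $F$, and
  $C(e)\subseteq M(e)$ by Proposition~\ref{pro:few}. If $e$ is the cross edge or
  the pair of tips, then the whole diamond lies in $e\cup C(e)\subseteq B(e)$.
  Otherwise $e$ joins a tip to an end of the cross edge, say $a$. Then
  $b\in C(e)\subseteq M(e)$, and so $v\in M(ab)\subseteq B(e)$.
\end{proof}

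\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Apply Rule~\ref{rul:sunflower} exhaustively. Then apply Rule~\ref{rul:unmarked}
  until all vertices are marked, recomputing the samples, the core, and the marks
  after each deletion. The resulting instance is reduced and equivalent to the
  input, and its parameter is no larger.

  Each rule is applied at most $|V(G)|$ times, since Rule~\ref{rul:sunflower}
  decreases $k$ and applies only when $k<|V(G)|$. The samples are found greedily,
  and the core by inspecting all sets of four vertices. Thus the algorithm runs
  in polynomial time.

  If the resulting instance is a yes-instance, then by Lemma~\ref{lem:core} it
  has at most
  \[
    \binom{|S|}{2}\cdot 2m^2\;\le\;4k^2(6k+4)^6\;=\;O(k^8)
  \]
  vertices. We return it if it meets this bound, and otherwise return a trivial
  no-instance, namely a diamond with parameter $0$.
\end{proof}

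\end{document}
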